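# Enumerating maximal common subsequences with linear preprocessing, space and delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that lists all maximal common subsequences of two strings of total length $n$ with $O(n)$ preprocessing time, $O(n)$ space and $O(n)$ worst-case delay, for any integer alphabet. The best previous algorithms, due to Hirota and Sakai, need quadratic preprocessing together with either quadratic space or $O(n\log n)$ delay. Our algorithm starts with partial information about the strings and learns what it needs for later solutions from the solutions already output.

## 1. Introduction

A *maximal common subsequence* (MCS) of strings $X$ and $Y$ is a common subsequence that is not a proper subsequence of another common subsequence. There can be exponentially many. The table lists the bounds for enumerating them, where $n$ is the total length and $\sigma$ is the alphabet size.

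| | Preprocessing | Space | Delay |
|---|---|---|---|
| Conte, Grossi, Punzi, Uno [2] | $O(\sigma n^2\log n)$ | $O(n^2)$ | $O(\sigma n\log n)$ |
| Hirota, Sakai [5] | $O(n^2)$ | $O(n^2)$ | $O(n)$ |
| Hirota, Sakai [5] | $O(n^2)$ | $O(n)$ | $O(n\log n)$ |
| **This paper** | $O(n)$ | $O(n)$ | $O(n)$ |

To our knowledge, the bounds of [5] are the best known; see also the 2026 account in [9]. Even for finding a single MCS, the bound reported in [5, 9] is $O(n\log n)$, by Sakai's algorithm [8].

We use the word RAM with multiplication and words of $\Omega(\log n)$ bits. As in [5], letters are integers of size $O(n)$. Alphabets of size $n^{O(1)}$ reduce to this case by radix sorting.

**Theorem.** *There is a deterministic algorithm that outputs every MCS of two strings of total length $n$ exactly once, using $O(n)$ words of memory. The time before the first output, between consecutive outputs, and after the last output is $O(n)$ in the worst case.*

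In particular, one MCS can be found in $O(n)$ time, and $K$ distinct MCSs, if that many exist, in $O(nK)$ time. As functions of $n$, the time bounds of the theorem are optimal when solutions are written out in full, since a solution can have length $\Theta(n)$.

Our output order is determined by positions in $X$, whereas the earlier algorithms in the table can use alphabetical order. There are also larger indexes for MCSs, built in $O(n^3)$ time [5] or $O(\sigma n^3\log n)$ time [3]. They support further tasks, such as counting and compressed output, which we do not consider.

**Approach and credit.** The earlier algorithms precompute the set $S$ of *suffix matches*, introduced in [2] as "unshiftable" pairs. Hirota and Sakai observed that $S$ can be stored in linear space, with one threshold for each character-wise diagonal, but their construction takes quadratic time.

We use their representation for a subset $V\subseteq S$. After each output, one backward sweep along that solution enlarges $V$. The main point is that, in the right order, $V$ always contains enough to find the next solution. The sweeps record the left ends of gaps between suffix matches. This was suggested by the interval memoisation used to build decision diagrams for linear constraints [1].

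## 2. Preliminaries

### Embeddings and suffix matches

Add a new first letter $\triangleright$ and a new last letter $\triangleleft$ to both strings, and write them as $X[0..p]$ and $Y[0..q]$. This only adds $\triangleright$ and $\triangleleft$ to every MCS. Positions of $X$ are *rows* and positions of $Y$ are *columns*. A *match* is a pair $(i,j)$ with $X[i]=Y[j]$. "Contains" always means "contains as a subsequence", and "common" means "a common subsequence of $X$ and $Y$".

Let $\operatorname{next}_X(c,i)$ be the first occurrence of $c$ in $X$ after position $i$, or $\infty$ if there is none. Let $\operatorname{prev}_X(c,i)$ be the last occurrence before $i$, or $-\infty$ if there is none. Define the same for $Y$. For a row $i$, put $i^+=\operatorname{next}_X(X[i],i)$.

For a word $P$ beginning with $\triangleright$, let $x(P)$ and $y(P)$ be the last positions of its leftmost embeddings in $X$ and $Y$, or $\infty$ if there is no embedding. A *tail* is a word $W$ ending with $\triangleleft$. Let $\bar x(W)$ and $\bar y(W)$ be the first positions of its rightmost embeddings, or $-\infty$ if there is no embedding. Thus
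$$x(Pc)=\operatorname{next}_X(c,x(P)),\qquad \bar x(cW)=\operatorname{prev}_X(c,\bar x(W)).$$

We freely use the following facts, and their analogues for $Y$.

- $PW$ is common if and only if $x(P)<\bar x(W)$ and $y(P)<\bar y(W)$.
- If $W'$ contains $W$, then $\bar x(W')\le\bar x(W)$.
- If $\bar x(W)\le\bar x(W')$, then $\bar x(UW)\le\bar x(UW')$ for every word $U$.

A *suffix match* is a pair $(\bar x(W),\bar y(W))$ for a common tail $W$, and we say that $W$ *realises* it. Let $S$ be the set of suffix matches. The *shift* of a match $(i,j)$ with letter $c$ is $(\operatorname{prev}_X(c,i),\operatorname{prev}_Y(c,j))$, provided both coordinates are finite. The set $S$ is closed under shifts, since we can replace $W$ by $cW$.

Let $\lambda(i,j)$ be the last suffix match in row $i$ whose column is less than $j$, if one exists. We allow $j=\infty$. For a subsequence $Q$ of $X$ beginning with $\triangleright$, put $\lambda(Q)=\lambda(x(Q),y(Q))$.

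**Lemma 1.** *Let $w=(i',j)$ be a suffix match with letter $e$. Let $i<i'$ and $j\le b\le\infty$, and suppose $w$ is the only suffix match in $(i,i']\times[j,b]$. Let $r$ be the number of occurrences of $e$ in rows $(i,i']$. Let $j^*$ be the $r$th occurrence of $e$ in $Y$ after $b$, or $\infty$ if there is none. Then $w=\lambda(i',j^*)$.*

*Proof.* Suppose $(i',j')\in S$ with $j<j'<j^*$. Then $j'>b$, so $j'$ is the $s$th occurrence of $e$ after $b$ for some $1\le s<r$. Shift $(i',j')$ exactly $s$ times. The resulting suffix match has its row in $(i,i')$. Its column is the last occurrence of $e$ at or before $b$, which lies in $[j,b]$. This contradicts the hypothesis. ∎

### The order of enumeration

For an MCS $Z=z_0\cdots z_\ell$, write
$$P_k=z_0\cdots z_k,\qquad x_k=x(P_k),\qquad \bar x_k=\bar x(z_k\cdots z_\ell),$$
and define $y_k,\bar y_k$ in the same way. Then $x_k\le\bar x_k$ and $y_k\le\bar y_k$. For a second MCS $Z'$ we use primed symbols. Since no letter can be inserted into $Z$, we have Sakai's condition [8]:
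$$\text{there is no match in }(x_k,\bar x_{k+1})\times(y_k,\bar y_{k+1}).\tag{1}$$

Order the MCSs lexicographically by their sequences $(x_0,x_1,\dots)$. No MCS is a prefix of another. So if $Z\ne Z'$ have longest common prefix $P_k$, then $Z<Z'$ means $x_{k+1}<x'_{k+1}$.

**Lemma 2.** *If $Z<Z'$ have longest common prefix $P_k$, then*
$$\bar x_{k+1}<x'_{k+1}\quad\text{and}\quad \bar y'_{k+1}<y_{k+1}.$$
*Consequently, if $Z\le Z'$ both begin with $P_h$, where $h<\ell$, then $\bar x_{h+1}\le\bar x'_{h+1}$ and $\bar y_{h+1}\ge\bar y'_{h+1}$.*

*Proof.* The match $(x_{k+1},y_{k+1})$ satisfies $x_k<x_{k+1}<\bar x'_{k+1}$ and $y_k<y_{k+1}$. Condition (1) for $Z'$ gives $y_{k+1}\ge\bar y'_{k+1}$. Equality is impossible because $z_{k+1}\ne z'_{k+1}$.

It follows that $y_k<y'_{k+1}<\bar y_{k+1}$. Applying (1) for $Z$ to the match $(x'_{k+1},y'_{k+1})$ gives $x'_{k+1}>\bar x_{k+1}$ in the same way.

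The consequence is trivial if $Z=Z'$. Otherwise $h\le k$, and it follows by prepending $z_{h+1}\cdots z_k$ to both tails. ∎

**Lemma 3 (comparison).** *Let $Z$ be an MCS, let $k<\ell$, let $W$ be a tail, and let $T$ be any MCS containing $P_kW$.*

*(a) If $\bar x(W)<\bar x_{k+1}$, then $T<Z$.*

*(b) If $\bar y(W)<\bar y_{k+1}$, then $T>Z$.*

*(c) If $\bar x(W)=\bar x_{k+1}$ and $T\ge Z$, then $T$ begins with $P_{k+1}$.*

*Proof.* Suppose $\bar x(W)\le\bar x_{k+1}$ and $T\ge Z$. Take the largest $h\le k$ such that $T$ begins with $P_h$, and write $T=P_hW'$. Then $W'$ contains $z_{h+1}\cdots z_kW$. Using Lemma 2 for the first inequality,
$$\bar x_{h+1}\le\bar x(W')\le\bar x(z_{h+1}\cdots z_kW)\le\bar x_{h+1}.$$
Equality holds throughout, so $W'$ begins with $z_{h+1}$. Hence $h=k$, the word $T$ begins with $P_{k+1}$, and $\bar x(W)=\bar x_{k+1}$. This proves (a) and (c). The same argument with $\bar y$ and $T\le Z$ proves (b). ∎

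## 3. The algorithm

The algorithm maintains a set $V\subseteq S$ that is closed under shifts and only grows. It uses three procedures.

**Sweep$(J)$.** Here $J:\{1,\dots,p+1\}\to\{0,\dots,q\}$ is nondecreasing. Each sweep starts with no marked points. For $i=p,p-1,\dots,1$, with $c=X[i]$:

1. Let $j$ be the largest column of a marked point in $(i,i^+]\times[0,J(i+1)]$, and let $j'=\operatorname{prev}_Y(c,j)$. If $j$ exists, $j'$ is finite, and $V$ has no point in $\{i\}\times[j',J(i)]$, then add $(i,j')$ and all its iterated shifts to $V$.
2. Mark the last point of $V$ in row $i$ whose column is at most $J(i)$, if there is one.

Step 1 adds only suffix matches: if $W$ realises the marked point, then $cW$ realises $(i,j')$.

We use two kinds of sweep. The *initial sweep* has $J\equiv q$. The *sweep for an MCS $Z$* has
$$J(i)=y_h,\quad\text{where $h$ is the largest index with }x_h<i.$$
In both kinds, $j'\le J(i)$ in step 1. This is clear when $J(i)=J(i+1)$. Otherwise $i=x_k$ for some $k\ge1$, and $J(i+1)=y_k=\operatorname{next}_Y(c,J(i))$.

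**Branch$(Z)$.** For $0\le h<\ell$, let $t_h$ be the smallest row of a point of $V$ in $(x_h,p]\times(y_h,y_{h+1})$, or $\infty$ if there is none. Set $\rho=\infty$ and $k=\text{none}$. For $h=\ell-1,\dots,0$:

1. If $\rho<\infty$, set $\rho\leftarrow\operatorname{prev}_X(z_{h+1},\rho)$.
2. If $t_h<\rho$, set $\rho\leftarrow t_h$ and $k\leftarrow h$.

Return $k$.

**Extend$(P,b)$.** Set $T=P$ and $j=y(P)$. For $i=x(P)+1,\dots,p$, do the following. If $V$ has a point in $\{i\}\times(j,b]$, append $c=X[i]$ to $T$ and set
$$j\leftarrow\operatorname{next}_Y(c,j),\qquad b\leftarrow\operatorname{next}_Y(c,b).$$
After the loop, return $T$.

**Main algorithm.** Set $V=\{(p,q)\}$, run the initial sweep, and set $Z=\operatorname{Extend}(\triangleright,\infty)$. Then repeat:

1. Output $Z$ without its two added letters, and run the sweep for $Z$.
2. Set $k=\operatorname{Branch}(Z)$. If $k=\text{none}$, stop.
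3. Set $Z\leftarrow\operatorname{Extend}(P_k,\,y_{k+1}-1)$.

*Example.* For the strings TCACAGAGA and ACCCGTAGG from [3], the output is TAGG, CCAGG, CCGAG, ACAGG, ACGAG. The suffix match $(6,5)$ is needed to find CCGAG. It is absent from $V$ after the initial sweep and is added by the sweep for TAGG.

## 4. What the sweeps learn

**Lemma 4.** *Consider a row $1\le i<p$ in the initial sweep, or a row $i=x_k$ with $0<k<\ell$ in the sweep for $Z$. Put $b=J(i+1)$ and $R=(i,i^+]\times[0,b]$, and suppose $\lambda(i,b)$ exists. Then $S\cap R\neq\emptyset$. If a point of $S\cap R$ with largest column has been marked, then $\lambda(i,b)\in V$ after step 1 for row $i$.*

*Proof.* Let $c=X[i]$. The suffix matches in row $i$ are exactly the finite pairs $(i,\operatorname{prev}_Y(c,j))$ with $(i',j)\in S$ and $i<i'\le i^+$. Either $b=q$ or $Y[b]=c$, so $\operatorname{prev}_Y(c,j)<b$ if and only if $j\le b$.

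Hence $S\cap R$ is nonempty, and $\lambda(i,b)=(i,j')$, where $j'=\operatorname{prev}_Y(c,j)$ and $j$ is the largest column in $S\cap R$. Under the marking hypothesis, step 1 computes this $j'$.

Every match in $\{i\}\times[j',J(i)]$ has column less than $b$, so $(i,j')$ is the only suffix match there. It is therefore already in $V$, or step 1 adds it. ∎

Downward induction on the row, using Lemma 4, shows:
$$\text{after the initial sweep, $V$ contains the last suffix match of each row } i\ge1 \text{ that has one.}\tag{2}$$
Indeed, in the initial sweep step 2 marks precisely these points.

Now let $Q$ be a subsequence of $X$ that begins with $\triangleright$ and has length at least two. It need not be a subsequence of $Y$. Write $Q^-$ for $Q$ without its last letter. A **completion** of $Q$ is an MCS that contains $Q^-W$ for some tail $W$ with $\bar x(W)=x(Q)$. Such a $W$ begins with the last letter of $Q$. A completion therefore contains $Q$, but it need not have $Q$ as a prefix.

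**Proposition 5.** *Suppose the initial sweep is followed by the sweeps for the MCSs in increasing order, and suppose $\lambda(Q)$ exists.*

- *If $Q$ has no completion, then $\lambda(Q)\in V$ after the initial sweep.*
- *Otherwise, $\lambda(Q)\in V$ once the sweep for the last completion of $Q$ has executed step 1 for row $x(Q)$.*

*Proof.* We use downward induction on $i=x(Q)$. Row $p$ has only the suffix match $(p,q)$, which is always in $V$. So assume $i<p$, and let $c=X[i]$.

The word $Q$ has a completion if and only if row $i$ has a suffix match with column at least $y(Q)$. If there is none, then $\lambda(Q)$ is the last suffix match of its row, and (2) applies. Assume from now on that there is one.

*Reduction to a prefix of an MCS.* Let $(i,j_0)$ be the first suffix match in row $i$ with $j_0\ge y(Q)$, and let $W$ realise it. Choose an MCS $T$ containing $Q^-W$. Let $P$ be the shortest prefix of $T$ containing $Q$, and write $T=P^-W'$. Then $P^-$ contains $Q^-$ and $W'$ contains $W$. Therefore
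$$i\le x(P)\le\bar x(W')\le i,\qquad y(Q)\le y(P)\le\bar y(W')\le j_0.$$
It follows that $\lambda(P)=\lambda(Q)$, that $T$ is a completion of $P$, and that every completion of $P$ is a completion of $Q$. So it suffices to prove the claim for $P$.

Let $Z$ be the last completion of $P$. Since $Z\ge T$, Lemma 3(c), with the roles of $Z$ and $T$ exchanged, shows that $Z$ begins with $P$. Write $P=P_k$, so that $i=x_k$. Below, $J$ refers to the sweep for $Z$. We use the following observation twice.

> $(*)$ If $h\ge k$, the word $P_hU$ is common, and $U$ is a tail with $\bar x(U)\le i^+$, then every MCS containing $P_hU$ is at most $Z$.

To see this, note that $i<\bar x(z_{k+1}\cdots z_hU)\le i^+$. Thus $\bar x(cz_{k+1}\cdots z_hU)=i$, and such an MCS is a completion of $P$.

By Lemma 4, the rectangle $R=(i,i^+]\times[0,y_k]$ contains a suffix match. Choose $w=(i',j)\in S\cap R$ with largest column and, subject to this, smallest row. By Lemma 4 again, it suffices to show that the sweep for $Z$ marks $w$.

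*The point $w$ enters $V$ in time.* Let $e=X[i']$, and let $i_1<\dots<i_r=i'$ be the occurrences of $e$ in rows $(i,i']$. Lemma 1 gives
$$w=\lambda(Pe^r).$$
A completion of $Pe^r$ contains $Pe^{r-1}U$ for a tail $U$ with $\bar x(U)=i'\le i^+$. In particular it contains $PU$, so by $(*)$ it is at most $Z$. By the induction hypothesis, $w\in V$ when the sweep for $Z$ reaches step 2 for row $i'$.

*The point $w$ is marked.* We have $j\le y_k\le J(i')$. It remains to exclude a suffix match $(i',j_r)$ with $j<j_r\le J(i')$.

Suppose one exists. Since $w=\lambda(Pe^r)$, we have $j_r\ge y(Pe^r)$. Shifting $r-1$ times therefore gives suffix matches
$$(i_1,j_1),\dots,(i_r,j_r)\qquad\text{with}\qquad y_k<j_1<\dots<j_r.$$
Take the least $s$ with $j_s\le J(i_s)$, and choose $h\ge k$ with $y_h<j_s\le y_{h+1}$. Then $J(i_s)>y_h$, so $x_{h+1}<i_s$.

If $j_s=y_{h+1}$, then $z_{h+1}=e$, so $x_{h+1}=i_t$ for some $t<s$. The minimality of $s$ gives
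$$y_h=J(i_t)<j_t<j_s=y_{h+1},$$
contradicting $y_{h+1}=\operatorname{next}_Y(e,y_h)$. Hence $j_s<y_{h+1}\le\bar y_{h+1}$.

Let $U$ realise $(i_s,j_s)$. Then $P_hU$ is common. An MCS containing it is greater than $Z$ by Lemma 3(b), and at most $Z$ by $(*)$. This contradiction completes the proof. ∎

## 5. Finding the next solution

**The first solution.** Let $Z$ be the least MCS. For each $l<\ell$, the smallest row of a suffix match in $(x_l,p]\times(y_l,q]$ is $\bar x_{l+1}$, because a smaller row would give a smaller MCS by Lemma 3(a). By (2), $V$ has a point of this rectangle in row $\bar x_{l+1}$. By induction on $l$, the call $\operatorname{Extend}(\triangleright,\infty)$ appends letters exactly at the rows $\bar x_1,\dots,\bar x_\ell$. It therefore returns $Z$.

For the rest of this section, let $Z$ be any MCS. Suppose the initial sweep and the sweeps for all MCSs up to and including $Z$ have been run, in order.

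**Lemma 6.** *Suppose $Z$ has a successor $Z'$, and let $P_k$ be their longest common prefix. Define*
$$b_k=y_{k+1}-1,\qquad b_{l+1}=\operatorname{next}_Y(z'_{l+1},b_l).$$
*For $k\le l<\ell'$, let $R_l=(x'_l,p]\times(y'_l,b_l]$. Then both $S\cap R_l$ and $V\cap R_l$ are nonempty and have smallest row $\bar x'_{l+1}$.*

*Proof.* Put $U=z'_{k+1}\cdots z'_l$, which is empty if $l=k$. Put $e=z'_{l+1}$ and $i'=\bar x'_{l+1}$.

For any letter $c$, we have $\operatorname{prev}_Y(c,j)\le b$ if and only if $j\le\operatorname{next}_Y(c,b)$. Hence, for every common tail $W$,
$$\bar y(W)\le b_l\iff \bar y(UW)<y_{k+1}.\tag{3}$$
By Lemma 2, the right side holds for $W=z'_{l+1}\cdots z'_{\ell'}$. Thus $(i',\bar y'_{l+1})\in S\cap R_l$.

Suppose some $W$ realises a point of $R_l$ in a row less than $i'$. Then $P'_lW=P_kUW$ is common. An MCS containing it is less than $Z'$ by Lemma 3(a). It is greater than $Z$ by (3) and Lemma 3(b). This is impossible, which proves the claim for $S$.

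Let $w$ be the last point of $S\cap R_l$ in row $i'$. We show that $w\in V$. Let $r\ge1$ be the number of occurrences of $e$ in rows $(x'_l,i']$, and put
$$Q=P_k\,z_{k+1}\,U\,e^r.$$
The word $Ue^r$ begins with $z'_{k+1}$. Since $x_k<x_{k+1}<x'_{k+1}$, we have $x(P_{k+1}z'_{k+1})=x'_{k+1}$, and so $x(Q)=x(P'_le^r)=i'$. Since $z'_{k+1}\ne z_{k+1}$, we have $y(P_{k+1}z'_{k+1})=\operatorname{next}_Y(z'_{k+1},b_k)$. So $y(Q)$ is the $r$th occurrence of $e$ after $b_l$, or $\infty$ if there is none. Lemma 1 now gives $w=\lambda(Q)$.

Every completion of $Q$ contains $P_kz_{k+1}UW$ for some tail $W$ with $\bar x(W)=i'$. For this tail,
$$\bar x(z_{k+1}UW)<\bar x(UW)=\bar x'_{k+1}.$$
By Lemma 3(a), the completion is less than $Z'$, so its sweep has already been run. Proposition 5 gives $w\in V$. ∎

**Lemma 7.** *If $Z$ is the last MCS, then $\operatorname{Branch}(Z)$ returns none. Otherwise, with $Z'$ and $k$ as in Lemma 6, it returns $k$, and $\operatorname{Extend}(P_k,y_{k+1}-1)$ returns $Z'$.*

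*Proof.* For each finite $t_g$, let $W_g$ realise a point of $V$ that defines $t_g$. Then $P_gW_g$ is common, and by Lemma 3(b) every MCS containing it is greater than $Z$. So if $Z$ is last, all $t_g$ are infinite and the result is none.

Otherwise, every such MCS is at least $Z'$. Lemma 3(a), applied to $Z'$, gives
$$\bar x(z_{h+1}\cdots z_gW_g)\ge\bar x'_{h+1}\qquad\text{for all }h\le\min(g,k).\tag{4}$$
Lemma 6 with $l=k$ gives $t_k=\bar x'_{k+1}$.

Consider iteration $h=k$ of Branch. After its first step, either $\rho=\infty$ or $\rho=\bar x(z_{k+1}\cdots z_gW_g)$ for some $g>k$. In the second case, (4) gives $\rho\ge t_k$. The inequality is strict, because $X[\rho]=z_{k+1}\ne z'_{k+1}=X[t_k]$. In both cases this iteration records $k$ and sets $\rho=\bar x'_{k+1}$.

In each later iteration $h<k$, the first step sets $\rho=\bar x'_{h+1}$. By (4) with $g=h$, we have $t_h\ge\rho$. So the recorded index never changes again, and Branch returns $k$.

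Finally, Lemma 6 and induction on $l$ show that Extend appends letters exactly at the rows $\bar x'_{k+1},\dots,\bar x'_{\ell'}$. Indeed, when it has built $P'_l$, its column interval is $(y'_l,b_l]$ and the next row it examines lies in $(x'_l,\bar x'_{l+1}]$. ∎

By induction, the main algorithm outputs all MCSs in increasing order and then stops.

## 6. Linear-time implementation

It remains to run each procedure in $O(n)$ time and space. We use two published results, both deterministic.

- **(T1)** Consider a subset of $\{1,\dots,u\}$ that undergoes only deletions, or only insertions. An online sequence of $m$ updates, predecessor queries and successor queries can be processed in $O(u+m)$ time and $O(u)$ space. These are the interval union-find and split-find problems [4, 6].
- **(T2)** A set of $(\log n)^{O(1)}$ word-size integers can be maintained in linear space with $O(1)$ time per insertion, deletion and rank query [7].

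### 6.1 Storing and querying $V$

Precompute the occurrence lists of all letters, and the index of each position in its list. Let $\langle r,s\rangle_c$ be the match between the $r$th $c$ of $X$ and the $s$th $c$ of $Y$. Its *diagonal* is $d=s-r$, and its shift is $\langle r-1,s-1\rangle_c$.

Following [5], we store a threshold $\theta_c[d]$ for each diagonal. It is the largest $r$ with $\langle r,r+d\rangle_c\in V$, or $-\infty$ if there is none. A letter with $n_c$ occurrences in the two strings has at most $n_c$ diagonals, so the total space is $O(n)$. Adding a point with all its shifts changes one threshold.

We need two kinds of query.

*Row query: find the last point of $V$ in row $i$ with column at most $b$.* Let row $i$ be the $r$th $c$ of $X$, and let $s$ count the $c$'s of $Y$ at positions at most $b$. Find the largest $d\le s-r$ in
$$D_c(r)=\{d:\theta_c[d]\ge r\}.$$
The answer is $\langle r,r+d\rangle_c$ if $d$ exists and $r+d\ge1$. Otherwise there is no such point.

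*Column query: find the first point of $V$ in column $j$ with row greater than $a$.* Let column $j$ be the $s$th $c$ of $Y$, and let $r$ count the $c$'s of $X[0..a]$. Find the largest $d<s-r$ in
$$\{d:\theta_c[d]+d\ge s\}.$$
The answer is $\langle s-d,s\rangle_c$ if $d$ exists. Otherwise there is no such point.

The three procedures use these queries as follows.

- Extend makes row queries with increasing rows and nondecreasing $b$.
- Branch computes all $t_h$ by column queries with increasing columns and nondecreasing $a$.
- Sweep makes row queries with decreasing rows and nonincreasing $b=J(i)$.

In each case the letter counts are maintained by a pointer that moves in one direction. The displayed sets only shrink in Extend and Branch, and only grow in Sweep. At the start of a call we bucket the diagonals by the value of $r$ or $s$ at which they leave or enter. A diagonal raised by step 1 of Sweep is inserted at once. By (T1), all queries of one call take $O(n)$ time.

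The next and prev operations in Extend and Branch are done by scanning, since each of $j$, $b$ and $\rho$ moves in one direction. So both procedures take $O(n)$ time.

### 6.2 Adding points in a sweep

Assume for now that the column $j$ in step 1 is given. Let row $i$ be the $r$th $c$, and let $s$ count the $c$'s of $Y[0..J(i)]$. Let $\langle r,s_0\rangle_c$ be the answer to the row query with $b=J(i)$, with $s_0=0$ if there is none.

Recall that $j'\le J(i)$. So a point must be added exactly when $s_0<s$ and the $(s_0+1)$th $c$ of $Y$ precedes $j$. This test takes constant time.

If a point is added, then $j'$ is the $s'$th $c$ of $Y$ for some $s'\in(s_0,s]$. We find $s'$ by the standard doubling search from both ends of this interval. This takes $O(1+\log(1+m))$ time, where
$$m=\min(s'-s_0-1,\ s-s').$$

Just before the insertion, the new diagonal $s'-r$ and the $m$ diagonals on each side of it are absent from $D_c(r)$. Fix $c$ and an integer $h\ge0$. Since the set only grows during the sweep, the diagonals inserted with $m\ge2^h$ are pairwise more than $2^h$ apart, and there are at most $n_c/2^h$ of them. Summing over $h$ and $c$ bounds the total search time of the sweep by $O(n)$.

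### 6.3 Finding the largest marked column

We reduce this task to the following lemma.

**Lemma 8.** *Let integers $a_1,\dots,a_N$ with $1\le a_t\le t$ be given in advance. At each time $t=1,\dots,N$, we must report*
$$\min\{f:(s,f)\text{ is an arc and }a_t\le s<t\le f\},$$
*or $\infty$ if the set is empty. After reporting, we may receive one new arc $(t,f)$ with $t<f\le N$. The whole process can be carried out in $O(N)$ time and space.*

For the reduction, list the rows in the order $p,\dots,1$. Just before row $i$, insert in decreasing order all columns greater than $J(i+1)$ that are not yet listed. Put the remaining columns at the end, also in decreasing order. Since $J$ is nondecreasing, column $j$ follows row $i$ exactly when $j\le J(i+1)$.

The $N=O(n)$ positions of this list are the times. A marked point $(i,j)$ has $j\le J(i)\le J(i+1)$, and it becomes an arc from the time of row $i$ to the later time of column $j$. At the time $t$ of row $i$, let $a_t$ be the time of row $\min(i^+,p)$. At all other times, let $a_t=t$. The answer at the time of row $i$ is then the time of the column $j$ required in step 1.

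*Proof of Lemma 8.* We divide time into blocks of logarithmic length. Word operations handle single blocks, and divide and conquer handles the rest. Let $g=\lceil\sqrt{\log N}\,\rceil$ and $B=g^2$.

**Short arrays.** An array of $B$ integers of $O(\log N)$ bits can be built in $O(B)$ time so that each of the following takes $O(1)$ time:

- overwriting an entry;
- finding the minimum or maximum of a range;
- finding the first entry, at or after a given index, that is at least a given value.

For an array of length $g$, store the pairs (entry, index) using (T2). Also store the permutation that sorts them, in $O(g\log g)=o(\log N)$ bits. Each operation then needs $O(1)$ operations of (T2) and $O(1)$ lookups in shared tables, which can be built in $N^{o(1)}$ time. For length $B$, use $g$ such arrays, plus two more holding their minima and maxima.

**Reduction to blocks.** Write $\hat t=\lfloor t/B\rfloor$ for the block of time $t$. Round the number $M$ of blocks up to a power of two, so that $M\log M=O(N)$. At time $t$, maintain two arrays, each stored as one short array per block:

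- $E[s]$ is the end of the arc starting at $s$, if that arc has been received and ends at or after $t$. Otherwise it is $\infty$.
- $A[f]$ is the latest start of a received arc ending at $f$, or $0$ if there is none.

By keeping a list of arcs for each end time, we maintain these arrays with $O(N)$ overwrites in total.

Call an arc *eligible* if $a_t\le s<t\le f$. From $E$ we obtain in $O(1)$ time the best eligible arc starting in block $\hat a_t$ or block $\hat t$. From $A$ we obtain in $O(1)$ time the best eligible arc ending in any specified block: its end is the first $f\ge t$ in that block with $A[f]\ge a_t$. Define
$$\beta_t=\min\{\hat f:(s,f)\text{ is an arc and }\hat a_t<\hat s<\hat t<\hat f\}.$$
An optimal eligible arc starts in block $\hat a_t$, starts in block $\hat t$, ends in block $\hat t$, or ends in block $\beta_t$. So it suffices to know $\beta_t$ at time $t$.

**Computing $\beta_t$.** Build a complete binary tree whose leaves are the blocks. Assign each arc $(s,f)$ to the lowest common ancestor of $\hat s$ and $\hat f$. Assign each query $t$ to the lowest common ancestor of $\hat a_t$ and $\hat t$. Each assignment takes $O(1)$ time. Arcs assigned to leaves do not affect any $\beta_t$, and queries assigned to leaves have $\beta_t=\infty$.

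Let $\nu$ be an internal node whose left and right subtrees have leaf sets $L$ and $R$. For $\alpha\in L\cup\{-1\}$ and $\tau\in R$, put
$$\varphi_\nu(\alpha,\tau)=\min\{\hat f:(s,f)\text{ is an arc},\ \hat s\in L,\ \hat s>\alpha,\ \hat f>\tau\}.$$
If query $t$ is assigned to $\nu$, then
$$\beta_t=\min\Bigl(\varphi_\nu(\hat a_t,\hat t),\ \min_\mu\varphi_\mu(-1,\hat t)\Bigr),\tag{5}$$
where $\mu$ ranges over the proper descendants of $\nu$ that have $\hat t$ in their right subtree. This holds because the left subtrees of those nodes partition the blocks of $R$ before $\hat t$.

We process $\nu$ when the last block of $L$ ends. All arcs starting in $L$ are known at that moment. We evaluate $\varphi_\nu(-1,\tau)$ for every $\tau\in R$, and $\varphi_\nu(\hat a_t,\hat t)$ for every query assigned to $\nu$. Two kinds of arc contribute.

1. *Arcs ending beyond $R$.* These are the arcs starting in $L$ that are assigned to a proper ancestor of $\nu$, and they all satisfy $\hat f>\tau$. Whenever a block ends, we tabulate for each height the least $\hat f$ among arcs that start in this block and are assigned above that height. This costs $O(B+\log M)$ per block. Suffix minima of the tabulated values over $L$ give the contribution of these arcs for every $\alpha$, in $O(|L|)$ time.

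2. *Arcs ending in $R$.* These are exactly the arcs assigned to $\nu$. For $\beta\in R$, let $\gamma(\beta)$ be the largest $\hat s$ of such an arc with $\hat f=\beta$, or $-1$ if there is none. Their contribution to $\varphi_\nu(\alpha,\tau)$ is the least element greater than $\tau$ in $\{\beta\in R:\gamma(\beta)>\alpha\}$. Bucket the requests by $\alpha$ and the blocks by $\gamma$, and process them in increasing order. The set only shrinks, so (T1) applies.

Thus $\nu$ is processed in time linear in $|L|+|R|$ plus the number of arcs and queries assigned to it. The total over all nodes is $O(M\log M+N)=O(N)$.

When a block $\tau$ begins, every node $\mu$ with $\tau$ in its right subtree has been processed. In $O(\log M)$ time, compute the prefix minima, by height, of the values $\varphi_\mu(-1,\tau)$. Equation (5) then gives each $\beta_t$ in this block in $O(1)$ time. All stored data occupy $O(N+M\log M)=O(N)$ words. ∎

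### 6.4 Proof of the theorem

Section 5 shows that every MCS is output exactly once. Sections 6.1–6.3 show that each call of Sweep, Branch or Extend takes $O(n)$ time and space. All amortisation takes place within a single call. At most three calls occur before the first output, between two consecutive outputs, or after the last output. Between calls we keep only the input, its occurrence lists, the current MCS and the $O(n)$ thresholds. This proves the theorem. ∎
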